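# Clustering with Local Restrictions in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $(\mu,p,q)$-Partition problem asks for a partition of the vertices of a graph into sets $C$ that have $\mu(C)\le p$ and at most $q$ outgoing edges. Lokshtanov and Marx solved it in time $2^{O(q)}n^{O(1)}$ and in time $2^{O(p)}n^{O(1)}$ for three measures $\mu$: the number of vertices, the number of nonedges, and the largest number of non-neighbors of a vertex. For all three measures, we give a deterministic algorithm with running time $2^{O(q)}n+O(m)$. For the number of nonedges, we also improve the second bound to $2^{O(\sqrt p)}n^{O(1)}$. Unless FPT = W[1], the exponent now has the optimal order in all six cases.

## 1 Introduction

A clustering with small total error can still contain a very poor cluster. One way to prevent this is to restrict each cluster separately: few edges may leave it, and it must be small or close to a clique. Lokshtanov and Marx [15] formalized this as $(\mu,p,q)$-Partition. The input is a graph with $n$ vertices and $m$ edges, together with integers $p$ and $q$. The vertices have to be partitioned so that every class $C$ has $\mu(C)\le p$ and at most $q$ outgoing edges. They studied three measures:

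- $\mathsf{size}(C)$, the number of vertices of $C$;
- $\mathsf{nonedge}(C)$, the number of nonadjacent pairs in $C$;
- $\mathsf{nondeg}(C)$, the largest number of non-neighbors that a vertex of $C$ has in $C$.

Their main theorem solves the three problems in time $2^{O(q)}n^{O(1)}$. The algorithm searches for a cluster around each vertex in turn, and each search enumerates important separators from every other vertex. It therefore makes a quadratic number of passes over the graph.

Our main result (Theorem 4) is a deterministic algorithm with running time $2^{O(q)}n+O(m)$ for all three measures. The value $p$ is part of the input, parallel edges are allowed, and the partition is constructed. Linear time is nontrivial even in special cases. For $\mu=\mathsf{size}$ and $p=n-1$, the problem asks whether the edge connectivity is at most $q$. A linear-time test of this for every fixed $q$ was obtained only recently, by Korhonen [13], with a factor of $q^{O(q^2)}$.

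On simple graphs, the three problems were also solved in time $2^{O(p)}n^{O(1)}$ in [15]. We improve this to $2^{O(\sqrt p)}n^{O(1)}$ for $\mathsf{nonedge}$ (Theorem 16). We then show that none of the exponents, in $q$ or in $p$, can be reduced by more than a constant factor unless FPT = W[1] (Theorem 17). We avoid the Exponential Time Hypothesis because refutations of it have recently been announced; see [14].

The linear-time algorithm has three ingredients. First, we list all important sets with respect to a given root in linear time. Second, we divide the problem into local instances of bounded overlap. Third, in each local instance we repeatedly find a few clusters that cover half of the remaining vertices, and shrink the graph accordingly.

The closest earlier work on the first ingredient is by Anand, Lee, Long and Saranurak [2]. They list the important vertex separators of size at most $k$ between all vertices and one sink in randomized time $2^{O(k)}m\log^{O(1)}n$, building on local cut algorithms [10]. For edge cuts, we remove both the randomization and the logarithms. This alone would leave the algorithm of [15] at least quadratic, since it uses every vertex as a root.

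We use Korhonen's decomposition [13] as a black box, on a graph small enough to absorb its dependence on the parameter. We also borrow several ideas: cutting a spanning tree into pieces [9], shrinking the instance by a fixed fraction in each round [4], treating small-boundary and unbreakable parts separately [7, 12], and sunflower reduction with counters [3]. Uncrossing and the reduction to satellites come from [15].

## 2 Uncrossing and anchors

All algorithms are deterministic and run on a word RAM. Graphs may have parallel edges. When vertices are identified, loops are deleted and the other edges keep their identities. We write $\Delta(X)$ for the set of edges leaving $X$, and $d(X)=|\Delta(X)|$. In the input graph $G$, $\deg(u)$ is the number of distinct neighbors of $u$, and $e(X)$ is the number of adjacent pairs in $X$.

Throughout, $\mu$ is one of the three measures above, so it is monotone under inclusion. A *cluster* is a set $C$ with $\mu(C)\le p$ and $d(C)\le q$. A partition into clusters exists if and only if every vertex lies in a cluster [15, Lemma 1]. We need a linear-time version of this fact.

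**Lemma 1.** *A list of clusters can be turned into a list of disjoint clusters with the same union. Apart from linear-time initialization, each listed cluster costs time linear in its number of vertices and incident edges.*

*Proof.* We insert the clusters one by one into a disjoint family. To insert $C$, consider in turn the members $P$ that meet it, and put $I=P\cap C$. Let $a$ and $b$ count the edges from $I$ to $P\setminus I$ and to $C\setminus I$, respectively. If $a\le b$, then $d(P\setminus I)\le d(P)+a-b\le q$, and we delete $I$ from $P$. Otherwise, by symmetry, we can delete $I$ from $C$. Only edges incident with $I$ are inspected. ∎

**Lemma 2.** *Let $C_u$ and $C_v$ be minimum-size clusters containing $u$ and $v$, respectively. If they intersect, then $u\in C_v$ or $v\in C_u$.*

*Proof.* As in the previous proof, $C_u\setminus C_v$ or $C_v\setminus C_u$ is a cluster. If $u\notin C_v$ and $v\notin C_u$, this contradicts minimality. ∎

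Let $\ell$ be the largest integer such that every graph on $\ell$ vertices has measure at most $p$. Thus $\ell=p$ for $\mathsf{size}$, $\ell=p+1$ for $\mathsf{nondeg}$, and $\binom{\ell}{2}\le p<\binom{\ell+1}{2}$ for $\mathsf{nonedge}$. Every nonempty $Z$ with $\mu(Z)\le p$ satisfies

$$|Z|-1-\frac{2e(Z)}{|Z|}\le \ell,\qquad\text{and hence}\qquad |Z|\le \ell+1+\sqrt{2e(Z)}. \tag{1}$$

Indeed, the left-hand side of the first inequality is the average number $a$ of non-neighbors in $Z$. The bound is clear for $\mathsf{size}$ and $\mathsf{nondeg}$. For $\mathsf{nonedge}$, it follows from $a(a+1)/2\le a|Z|/2\le p$.

Components can be treated separately, and the cases $q=0$, $\ell=0$ and $n=1$ are trivial. So assume that $G$ is connected, $n\ge2$, and $q,\ell\ge1$.

The algorithm of Nagamochi and Ibaraki [17] finds in time $O(n+m)$ a union of $q+1$ forests that contains every cut with at most $q$ edges. Let $G_0$ be obtained by contracting all other edges. It has $O(qn)$ edges, and every cluster survives in it.

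We call the vertices of such a contracted graph *nodes*. For a set $X$ of nodes, $\mathsf{size}(X)$, $e(X)$ and $\mu(X)$ always refer to the vertices of $G$ that $X$ represents.

**Lemma 3.** *In time $O(qn)$ we can partition $G_0$ into connected* blocks *and choose one node of each block, its* anchor, *so that the following hold.*

*(a) Every set $X$ of nodes with $d(X)\le q$ and no anchor is a cluster.*

*(b) Every cluster contains at most $4q+4$ anchors.*

*(c) If every anchor lies in a cluster, then every set $\Omega$ meeting at most $\alpha$ blocks has $\mathsf{size}(\Omega)\le\alpha\bigl(3\ell+\sqrt{2e(\Omega)}\bigr)$.*

*Proof.* Put $\tau=\lfloor \ell/q\rfloor+1$ and process a rooted spanning tree bottom-up. If the remaining subtree of a node has $\mathsf{size}$ at least $\tau$, or the node is the root, cut off this subtree as a block with that node as its anchor. Call the components of the tree minus the anchors *twigs*. A twig has $\mathsf{size}$ at most $\ell/q$ and is joined by a tree edge to the anchor of its block.

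(a) Every twig that meets $X$, taken with its edge to the anchor, contains an edge of $\Delta(X)$. So $X$ meets at most $q$ twigs, and $\mathsf{size}(X)\le\ell$.

(b) Suppose that a cluster contains $h\ge1$ whole blocks other than the root block. Form $Z$ by taking $\tau$ vertices of $G$ from each. Edges between different blocks belong to the $q+1$ forests, so $e(Z)\le h\binom\tau2+(q+1)h\tau$. By (1), $(h-1)\tau\le\ell+2q+2$, and therefore $h\le3q+3$. At most $q$ blocks lie partly in the cluster, and there is one root block.

(c) Let the anchor of a block $P$ lie in a cluster $C$. As in (a), $\mathsf{size}(P\setminus C)\le\ell$. By (1), $\mathsf{size}(\Omega\cap P\cap C)\le\ell+1+\sqrt{2e(\Omega)}$. Sum over the blocks that meet $\Omega$. ∎

## 3 Parameterization by $q$

This section proves the main result.

**Theorem 4.** *For $\mu\in\{\mathsf{size},\mathsf{nonedge},\mathsf{nondeg}\}$, $(\mu,p,q)$-Partition can be solved deterministically in time $2^{O(q)}n+O(m)$.*

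Sections 3.1–3.3 concern cuts with at most $k$ edges in an arbitrary graph $H$, where $k\ge1$. The measure plays no role there. Sections 3.4 and 3.5 show how to shrink a local instance and how to find a cluster in it. Section 3.6 assembles the partition.

### 3.1 Important sets

**Definition 5.** Let $r$ be a vertex of $H$, called the root. A nonempty connected set $X$ avoiding $r$ is *$r$-important* if no connected $X'\supsetneq X$ avoiding $r$ has $d(X')\le d(X)$.

Three facts follow directly from the definition.

- Every nonempty connected set avoiding $r$ extends to an $r$-important set with no larger boundary.
- An important set $X$ stays important when edges outside $\Delta(X)$ are contracted.
- If $H$ is connected and $X$ is important, then $H-X$ is connected. A component avoiding $r$ could otherwise be added to $X$.

**Proposition 6** ([6, 16]; see [8, Section 8.2]). *Every vertex $u$ lies in at most $4^j$ $r$-important sets with boundary at most $j$. They can be listed in time $2^{O(j)}(|V(H)|+|E(H)|)$.*

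We recall the standard listing algorithm. It explores a search tree of size $2^{O(j)}$. A state consists of a source set $A$, initially $\{u\}$, and a set $D$ of deleted edges, initially empty. Using augmenting paths, it finds the minimum $A$–$r$ cut in $H-D$ with the largest source side $A'$. It abandons the branch if the cut has more than $j-|D|$ edges, and outputs $A'$ if the cut is empty. Otherwise it replaces $A$ by $A'$ and branches on one cut edge, which is either deleted or has its outer end added to $A$. The output includes all the required important sets.

Call a graph *thin* if every vertex has at most three neighbors and at most $3(k+1)$ incident edges. A *$\nu$-partition* of a connected thin graph divides its vertices into connected *pieces* with between $\nu$ and $3\nu$ vertices. A graph with fewer than $\nu$ vertices is regarded as a single piece.

A $\nu$-partition is found in linear time. Root a spanning tree at a leaf, cut off subtrees bottom-up as soon as they have at least $\nu$ vertices, and merge the remainder into an adjacent piece.

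**Lemma 7.** *Let $H$ be connected and thin, with a given $\nu$-partition. For any vertex $u$, in time $2^{O(k)}\nu$ we can list $2^{O(k)}$ sets $Y$ with $d(Y)\le2k$ and $|Y|\le6k\nu$, such that every connected $X\ni u$ with $d(X)\le k$ and $|X|<\nu$ lies in one of them.*

*Proof.* If $H$ has fewer than $\nu$ vertices, output $V(H)$. Otherwise, let $H^+$ consist of $H$ and a new root $z$, joined by one edge to one vertex of each piece.

Every piece that meets $X$ contains an edge of $\Delta(X)$. Hence $X$ has boundary at most $2k$ in $H^+$, and it extends to a $z$-important set with boundary at most $2k$. Conversely, let $Y\subseteq V(H)$ have boundary at most $2k$ in $H^+$. Each piece that meets $Y$ contributes an internal edge or its edge to $z$ to this boundary. So $Y$ meets at most $2k$ pieces.

It remains to run the listing algorithm on $H^+$, with $j=2k$, in time $k^{O(1)}\nu$ per state. The set $A$ meets at most $2k+1$ pieces. Call a piece *open* if it meets $A$, an edge of $D$, or an augmenting path found in the current state. Otherwise call it *closed*. Every vertex of a closed piece reaches $z$ through that piece in the residual graph.

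We search for an augmenting path inside the open pieces until we reach $z$ or a closed piece. In the latter case we finish the path inside that piece. Each augmentation opens at most one piece, so only $O(k)$ pieces are ever open. Finally, $A'$ consists of the vertices that cannot reach $z$ in the residual graph. These lie in open pieces, and are found by a backward search there, starting from $z$ and from the adjacent vertices of closed pieces. ∎

### 3.2 Unbreakable partitions

A set $P\subseteq V(H)$ is *$\sigma$-unbreakable* if $\min\{|P\cap X|,|P\setminus X|\}\le\sigma$ for every $X\subseteq V(H)$ with $d(X)\le k$. This property passes to subsets of $P$. We use the following consequence of Korhonen's algorithm for $(k+1)$-lean tree decompositions.

**Theorem 8** ([13]). *Given a graph $J$, in time $(k+1)^{O(k^2)}|V(J)|+O(|E(J)|)$ one can compute a tree decomposition with two properties. Adjacent bags share at most $k$ vertices. For every bag and every separation $(A,B)$ with $|A\cap B|\le k$, one of $A,B$ contains at most $k$ vertices of the bag.*

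In the next two lemmas, $H$ is connected and thin with $N$ vertices. The positive integers $s\le N$ and $L$ are at most $2^{O(k)}$.

**Lemma 9.** *In time $k^{O(1)}N$ we can partition $V(H)$ into connected $2^{k^{O(1)}}$-unbreakable parts of at least $s$ vertices, with at most $N/L$ edges between parts.*

*Proof.* Put $\nu=\max\{s,(k+1)^{ck^2}\}$ for a sufficiently large constant $c$. If $N<\nu$, a single part suffices. Otherwise contract the pieces of a $\nu$-partition and drop parallel edges. The resulting graph $J$ has at most $N/\nu$ vertices and maximum degree at most $9\nu$. Theorem 8 takes time $O(N)$ on $J$.

Root the decomposition and assign each piece to the highest bag containing it. Put $\lambda=9k(k+1)L$. Working bottom-up, cut off the remaining subtree of a bag when at least $\lambda$ pieces are assigned to that subtree, or when the bag is the root. The pieces assigned to one such subtree form a *region*. Our parts are the components of the regions, expanded in $H$.

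An edge of $J$ between regions has an end in the intersection of two adjacent bags that were cut apart. There are at most $kN/(\nu\lambda)$ such pieces, and each is incident with at most $9(k+1)\nu$ edges of $H$. This gives the bound $N/L$.

Let $Q$ be a component of a region whose top bag is $\beta$. Each component of $Q-\beta$ is assigned to the subtree of a single child that was not cut off, so it has fewer than $\lambda$ pieces. We may therefore assume that $Q$ meets $\beta$.

Let $d(X)\le k$, and let $D$ consist of the at most $k$ pieces that contain the end in $X$ of an edge of $\Delta(X)$. Every other piece lies inside or outside $X$, and $D$ separates the two kinds in $J$. By Theorem 8, one side $Z\in\{X,V(H)\setminus X\}$ meets at most $k$ pieces of $\beta$. Let $D'$ consist of these pieces and $D$.

Take a piece of $Q\setminus D'$ that meets $Z$, and walk from it towards $\beta$ inside $Q$. The first piece of $D\cup\beta$ on the walk belongs to $D'$. So the starting piece lies in a component of $Q-\beta$ that contains a neighbor of a member of $D'$. Thus $Z$ meets at most $2k(1+9\nu\lambda)$ pieces of $Q$, and these have $2^{k^{O(1)}}$ vertices. ∎

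This unbreakability bound is large, but its logarithm is polynomial in $k$. We can therefore afford to halve it repeatedly.

**Lemma 10.** *In time $2^{O(k)}N$ we can find a partition $\mathcal P$ of $V(H)$ into $12ks$-unbreakable parts of at least $s$ vertices, with at most $2k|\mathcal P|+N/L$ edges between parts.*

*Proof.* A *split* divides a part into two parts that have at least $s$ vertices each and at most $2k$ edges between them. We start from Lemma 9 and use only splits, which gives the bound on the edges. Suppose that all parts are $\sigma$-unbreakable, where $\sigma=12k\nu$ and $\nu=2^is$ for some $i\ge1$. It suffices to make them $\sigma/2$-unbreakable in time $2^{O(k)}N$.

Call a part *tidy* if it has fewer than $3s$ vertices, or if all but fewer than $s$ of its vertices lie in one component, its *body*. Any part can be divided into tidy parts by splits that cut no edge. To do this, take each component with at least $s$ vertices separately, group the other components into sets of between $s$ and $2s$ vertices, and add the remainder to any one of the resulting parts. We tidy the parts before treating them.

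*Parts with more than $2\sigma$ vertices.* Let $P$ be such a part. Its body $Q$ has more than $\sigma$ vertices. Choose one *seed* in each piece of a $\nu$-partition of $H[Q]$. Apply Lemma 7 to every seed, using a $(\sigma+1)$-partition of $H[Q]$. This takes time $2^{O(k)}\sigma|Q|/\nu=2^{O(k)}|Q|$.

Start with $P'=P$. For each listed set $Y$, split $P'\cap Y$ off from $P'$ if both $P'\cap Y$ and $P'\setminus Y$ have at least $s$ vertices. Every part split off has $O(k\sigma)$ vertices. If $|P'\setminus Y|<s$ ever occurs, then the final $P'$ also has $O(k\sigma)$ vertices.

Otherwise, each listed set has fewer than $s$ vertices in the final $P'$. We show that $P'$ is then $\sigma/2$-unbreakable. Given a cut with at most $k$ edges, let $Z$ be a side with $|Z\cap P|\le\sigma$. The graph $H[Z\cap Q]$ has at most $k$ components. Each component with a seed lies in a listed set. The other components are covered by the at most $k$ pieces of the $\nu$-partition that contain a cut edge. Hence $|Z\cap P'|\le ks+3k\nu+s\le\sigma/2$.

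*Parts with $O(k\sigma)$ vertices.* Nothing is needed if the part $P$ has at most $\sigma/2$ vertices. Otherwise, a $\nu$-partition of its body has $O(k^2)$ pieces. Test by augmenting paths whether two pieces can be separated in $H[P]$ by at most $k$ edges. If so, split along that cut and recurse. Each side loses at least $\nu$ vertices, so the depth is $O(k^2)$ and the time is $k^{O(1)}|P|$. If not, every cut with at most $k$ edges has a side containing no whole piece. That side has at most $3k\nu+s\le\sigma/2$ vertices in $P$. ∎

### 3.3 Listing important sets in linear time

The *volume* of a set is the number of edge ends at its vertices.

**Lemma 11.** *There is an $S=2^{O(k)}$ with the following property. Let $H$ be connected with $M$ edges, and let $B\subseteq V(H)$ satisfy $1\le|B|\le M/S$. Call $X$* relevant *if $d(X)\le k$, $X$ is $r$-important for some $r\in B$, and $X$ meets $B$ or has volume greater than $S$. In time $2^{O(k)}M$ we can find at least $M/S$ edges that leave no relevant set.*

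*Proof.* Replace each vertex by a path with one vertex per incident edge, joining consecutive vertices by $k+1$ parallel edges. Represent each member of $B$ by one vertex of its path. The resulting graph $H^\circ$ is thin and has $N=2M$ vertices. A cut with at most $k$ edges splits no path. So important sets with boundary at most $k$ correspond in the two graphs, and volume becomes cardinality.

We work in $H^\circ$. It suffices to find $N/S$ vertices that are incident with no edge leaving a relevant set.

A *portal* of a set $P$ is a vertex of $P$ that lies in $B$ or has a neighbor outside $P$. Each of the following two rules marks the portals, and marks both ends of every edge inside $P$ that leaves a relevant set.

*Rule 1 applies if $|P|\le S$ and $P$ has at most $16k$ portals.* For every set $A$ of portals, identify the other portals in $H^\circ[P]$ into a root, which is a new isolated vertex if there are none. Use Proposition 6 to list the important sets with boundary at most $k$ that meet $A$, and mark the ends of their boundary edges. This takes time $2^{O(k)}|P|$. It marks fewer than $s$ vertices, for some $s=2^{O(k)}$ that does not depend on $S$.

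To verify the rule, let $X$ be relevant, let $A$ be its set of portals, and let $X_0$ be a component of $H^\circ[X\cap P]$. Then $X_0$ contains a portal, because $X$ is connected and either leaves $P$ or meets $B$. Write $\Delta_P$ for boundaries in $H^\circ[P]$. Suppose that $X_0$ is not important in the graph built for $A$, as witnessed by $X_1\supsetneq X_0$. Then $X\cup X_1$ is a connected proper superset of $X$. It gains no portal, so it avoids the root of $X$, and

$$\Delta(X\cup X_1)\subseteq\bigl(\Delta(X)\setminus\Delta_P(X_0)\bigr)\cup\Delta_P(X_1).$$

Since $\Delta_P(X_0)\subseteq\Delta(X)$, we get $d(X\cup X_1)\le d(X)$, a contradiction.

*Rule 2 applies if $P$ is $12ks$-unbreakable.* Apply Lemma 7 with $\nu=12ks+1$ to every portal, inside its component of $H^\circ[P]$. Mark the listed sets and their neighbors. This marks at most $\gamma$ vertices per portal, where $s\le\gamma=2^{O(k)}$. We now fix $S=64k\gamma$.

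To verify the rule, take an edge inside $P$ that leaves a relevant set $X$. Both sides of this cut are connected, and each meets $B$ or has more than $S$ vertices. One side $Z$ has at most $12ks\le S$ vertices in $P$. Every component of $H^\circ[Z\cap P]$ therefore contains a portal, and so lies in a listed set. Hence both ends of the edge are marked.

Now apply Lemma 10 with this $s$ and with $L=16\gamma$. The total number of portals of the parts is at most

$$4k|\mathcal P|+2N/L+|B|\le4k|\mathcal P|+N/(4\gamma).$$

If $4k|\mathcal P|\le N/(4\gamma)$, then Rule 2, applied to all parts, leaves $N/2$ vertices unmarked.

Otherwise $|\mathcal P|>4N/S$, and there are at most $8k|\mathcal P|$ portals. At most half of the parts have more than $16k$ portals, and at most a quarter have more than $S$ vertices. So Rule 1 applies to at least $|\mathcal P|/4>N/S$ parts. It leaves a vertex of each unmarked, since each has at least $s$ vertices. ∎

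**Lemma 12.** *In a connected graph $H$ with $M\ge1$ edges, each of the following can be done in time $2^{O(k)}M$.*

*(a) Given $r$, list all $r$-important sets with boundary at most $k$.*

*(b) Given $B\ne\emptyset$, find a set of $2^{O(k)}|B|$ edges that contains $\Delta(X)$ whenever $X$ meets $B$, has $d(X)\le k$, and is $r$-important for some $r\in B$.*

*Proof.* (b) Repeatedly contract the edges found by Lemma 11 until fewer than $S|B|$ edges remain. The sets in question stay relevant, so their boundaries survive. The number of edges falls by a factor of $1-1/S$ in each round, so the total time is $2^{O(k)}M$.

(a) If $M<S$, apply Proposition 6 to every vertex. Otherwise contract the edges found by Lemma 11 for $B=\{r\}$, recurse, and expand the returned sets. These *candidates* include all required sets of volume greater than $S$. Each vertex lies in at most $4^k$ of them.

For the remaining sets, apply Lemma 7 in $H^\circ$ with $\nu=S+1$ to every vertex $u$. For each listed $Y$, identify $r$ and the complement of $Y$ into a root, and apply Proposition 6 to $u$ with $j=k$. Add the resulting sets with at most $S$ vertices to the candidates. Every required set is now a candidate.

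A new candidate containing a vertex $x$ lies in one of the sets that Lemma 7 lists for $x$. It was therefore generated from one of $2^{O(k)}$ vertices $u$. So every vertex lies in $2^{O(k)}$ candidates, and all containments between candidates can be found by scanning the lists of candidates at their vertices.

All candidates are connected and avoid $r$. Delete duplicates, and delete each candidate that is properly contained in a candidate with no larger boundary. Exactly the required sets remain. The running times again form a geometric series. ∎

### 3.4 Shrinking a local instance

We return to $G_0$. Fix a set $\Omega$ of nodes with $d(\Omega)\le2^{O(q)}$. Let $N=\mathsf{size}(\Omega)$, and let $W$ be the sum of $\deg(u)$ over the vertices represented by $\Omega$. Number these vertices from $1$ to $N$.

Let $H_0$ be obtained from $G_0$ by identifying all nodes outside $\Omega$ into one node $\infty$. If there are no such nodes, references to $\infty$ should be ignored. The graph $H_0$ is connected and has at most $(q+1)N+d(\Omega)$ edges. A *local graph* is obtained from $H_0$ by contracting edges. Its *local clusters* are the clusters formed from nodes other than the one containing $\infty$, which we still call $\infty$.

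Each edge stores its two ends in $G$. Each node stores the number, the degree sum and the minimum degree of the vertices of $\Omega$ that it represents. For a set $X$ of nodes and a vertex $u$ of $G$ outside it, let $n_X(u)$ be the number of neighbors of $u$ in $X$. These numbers can be read from $\Delta(X)$. Put

$$t(X)=\frac12\Bigl(\sum_{u\in X\cap\Omega}\deg(u)+\sum_{u\notin X}n_X(u)\Bigr),$$

where the sums range over vertices of $G$.

The *holes* of a local cluster $C$ are the components $X_1,X_2,\dots$ of its complement in the local graph. Their boundaries partition $\Delta(C)$. Writing $\delta(C)$ for the least number of neighbors that a vertex of $C$ has in $C$, we have

$$\begin{aligned}\mathsf{size}(C)&=N-\sum_i\mathsf{size}(X_i\cap\Omega),\qquad e(C)=\frac W2-\sum_it(X_i),\\ \delta(C)&=\min_{u\in C}\Bigl(\deg(u)-\sum_in_{X_i}(u)\Bigr).\end{aligned}\tag{2}$$

These determine $\mathsf{nonedge}(C)=\binom{\mathsf{size}(C)}2-e(C)$ and $\mathsf{nondeg}(C)=\mathsf{size}(C)-1-\delta(C)$.

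As in [15, Lemma 9], *the holes of a minimum-size local cluster containing $v$ are $v$-important.* Indeed, suppose that $X'$ witnesses that a hole $X$ is not important. Then $X'$ meets $C$ and $d(C\setminus X')\le d(C)-d(X)+d(X')\le q$, so $C\setminus X'$ is a smaller local cluster containing $v$.

**Lemma 13.** *Let $H$ be a local graph with $M$ edges, and let $U$ be a nonempty set of nodes. In time $2^{O(q)}(M+\sqrt N)$ we can contract $H$ to a local graph with $2^{O(q^3)}(|U|+W/\ell)$ edges. For every $v\in U$, the contraction preserves the existence and the minimum size of a local cluster containing $v$.*

*Proof.* Put $B=U\cup\{\infty\}$. An *item* is an important set with boundary at most $q$ in the graph where $B$ is identified into a root. We list the items by Lemma 12(a). Each node lies in at most $4^q$ items.

We build an edge set $F$, and in the end contract all other edges. Initially $F$ consists of the set from Lemma 12(b) for $B$ and $k=q$, the surviving edges of $\Delta(\Omega)$, and the boundaries of all items with $t(X)>\ell$. There are at most $4^qW/\ell$ such items, since $t(X)$ is at most the degree sum of $X$.

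*Construction.* Put $g=2q4^q+1$ and $h=g+q^2$. For $j=q,q-1,\dots,1$, round $j$ decides which items with boundary exactly $j$ to *keep*. At the end of the round, the boundaries of the kept items are added to $F$.

First keep the items that contain an end of an edge of $F$. Every other item lies, together with its neighbors, in one component of $H-F$. We call these components *cells*, and treat the other items of each cell as follows. If there are at most $g$ of them, keep them all. Otherwise:

1. Keep the $g$ items with the smallest minimum degree.
2. Keep the $g$ items with the smallest value of $a(X)=\min\{\deg(u)-n_X(u):n_X(u)>0\}$. Let $a^*$ be the largest of these $g$ values.
3. Divide the remaining items into at most $q+1$ groups according to $\min\{a(X),a^*+q\}$.
4. Scan each group by decreasing $\mathsf{size}$, breaking ties by increasing $t$. The *signature* of $X$ is the set $\{(u,i):1\le i\le n_X(u)\}$, which has at most $q$ elements. Keep $X$ unless some subset $I$ of its signature is contained in the signatures of $h^{q+1-|I|}$ items kept earlier in this scan.

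In one scan, no set $I$ with $|I|\le q$ lies in more than $h^{q+1-|I|}$ kept signatures. Taking $I=\emptyset$ shows that a cell keeps $2^{O(q^2)}$ items. There are at most $|F|+1$ cells, so each round multiplies $|F|+1$ by $2^{O(q^2)}$. This proves the size bound.

Step 4 uses one counter for each subset of a signature in each group. Identifying equal subsets and ordering the items requires sorting $2^{O(q)}M$ tuples of $O(q)$ integers, each bounded by $(2^qN)^{O(1)}$. Radix sort with base $2^q+\lceil\sqrt N\rceil$ gives the stated time.

*Correctness.* Let $C$ be a minimum-size local cluster containing $v\in U$. Each hole is $v$-important. So it is either an item, or it meets $B$ and has its boundary in the initial $F$. Choose $C$ with as few unkept items among its holes as possible. If there are none, then $C$ survives the contraction.

Otherwise, let $X$ be an unkept item among the holes with the largest boundary $j$. Consider $F$ and the cell of $X$ at the start of round $j$. Call an item *clear* if it contains no end of an edge of $\Delta(C)$. At most $g-1$ items are not clear.

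We claim that a clear item $Y$ with boundary $j$ in this cell lies in $C$, together with all its neighbors. If not, then $Y$ and its neighbors lie in one hole $Z$. If $\Delta(Z)\subseteq F$, then $Z$ contains the whole cell. This is impossible, since the neighbors of $X$ lie in the cell and in $C$. If $\Delta(Z)\not\subseteq F$, then $Z$ is an item with $d(Z)\le j$, by the choice of $X$. As $Z\supsetneq Y$, this contradicts the importance of $Y$. The claim follows.

The item $X$ was rejected in step 4 because of some set $I$. Among the $h^{q+1-|I|}$ earlier items responsible, discard those that are not clear. Also discard those whose signature contains a pair $(u,i)\notin I$ in which $u\in C$ is an end of an edge of $\Delta(C)$. There are at most $q^2$ such pairs, so at most

$$g-1+q^2h^{q-|I|}<h^{q+1-|I|}$$

items are discarded. Let $Y$ be a remaining item, and put $C'=(C\cup X)\setminus Y$.

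The set $C'$ contains $v$, avoids $\infty$, and satisfies $d(C')=d(C)$ and $\mathsf{size}(C')\le\mathsf{size}(C)$. Its holes are those of $C$, with the kept item $Y$ in place of $X$. To contradict the choice of $C$, it remains to show that $\mu(C')\le p$. For $\mathsf{size}$ this is immediate.

For $\mathsf{nonedge}$, we may assume that $\mathsf{size}(C')>\ell$. If $X$ and $Y$ have the same size, then $t(Y)\le t(X)$, so $e(C')\ge e(C)$. If $Y$ is larger, then the number of vertex pairs drops by more than $\ell$, while $e$ drops by at most $t(Y)\le\ell$. In both cases the number of nonedges does not increase.

For $\mathsf{nondeg}$, we show that $\delta(C')\ge\delta(C)$. One of the items kept in step 2 is clear, so its neighbors lie in $C$. Hence $\delta(C)\le a^*+q$. Also $\delta(C)\le a(X)$. Since $X$ and $Y$ are in the same group, $a(Y)\ge\delta(C)$. Now consider a vertex $u\in C'$.

- Suppose that $u\in X$. Then all its neighbors lie in $C'$. One of the items kept in step 1 is clear and so lies in $C$, which gives $\deg(u)\ge\delta(C)$.
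- Suppose that $u\in C$ is an end of an edge of $\Delta(C)$. Then $n_Y(u)\le n_X(u)$ by the choice of $Y$, so $u$ has at least as many neighbors in $C'$ as in $C$.
- Otherwise, $u$ either loses no neighbor or retains at least $a(Y)\ge\delta(C)$ neighbors. ∎

### 3.5 Finding one cluster

We follow the reduction to satellites in [15], keeping its overhead polylogarithmic. The hashing is that of [5, 11], and the color coding [1] uses the following families.

**Proposition 14** ([18]). *In time $2^{O(j)}x\log(2x)$ one can construct $2^{O(j)}\log(2x)$ maps from $\{1,\dots,x\}$ to $\{1,\dots,j\}$ such that every set of at most $j$ elements is mapped injectively by one of them.*

**Lemma 15.** *Let $H$ be a local graph with fewer than $M$ edges, where $M\ge2$, and let $v$ be a node. A minimum-size local cluster containing $v$ can be found, or shown not to exist, in time*

$$2^{O(q)}\bigl(M+\min\{N,M^{q+1}\}\bigr)\log^{O(1)}M.$$

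*Proof.* List and number the at most $4^qM$ $v$-important sets with boundary at most $q$. Fix an optimal cluster $C$. Let $\mathcal A$ be its family of holes, and let $a_j$ count the holes with boundary $j$, so that $\sum_{j\ge1}ja_j\le q$. Let $\mathcal B$ consist of the listed sets that contain a node of $C$ incident with $\Delta(C)$. At most $q4^j$ members of $\mathcal B$ have boundary $j$.

We first select a family that contains $\mathcal A$ and avoids $\mathcal B$. Each guess below means trying all possibilities.

1. Guess the numbers $a_j$, and discard the sets with boundary $j$ whenever $a_j=0$.
2. Guess a prime $\pi$ modulo which the numbers of the members of $\mathcal A\cup\mathcal B$ are distinct. One of the first $2^{O(q)}\log M$ primes works.
3. Guess $1\le x<\pi$ and $0\le y<\pi$. Give the set with number $i$ and boundary $j$ the color $((xi+y)\bmod\pi)\bmod(a_j8^j)$. For random $x,y$, two members of $\mathcal A\cup\mathcal B$ with boundary $j$ get the same color with probability at most $1/(a_j8^j)$ [5]. So for some $x,y$, at most $\sum_jq4^j/8^j\le q$ members of $\mathcal B$ share both boundary size and color with a hole.
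4. For each $j$, guess $a_j$ colors that include those of the holes with boundary $j$, and discard the sets with boundary $j$ and any other color. There are $\prod_j\binom{a_j8^j}{a_j}\le\prod_j(3\cdot8^j)^{a_j}=2^{O(q)}$ choices.
5. At most $2q$ members of $\mathcal A\cup\mathcal B$ remain. Guess a map from Proposition 14 that is injective on them, and guess the image of $\mathcal A$. Select the remaining sets whose values lie in that image.

There are $2^{O(q)}\log^{O(1)}M$ choices altogether. A *satellite* is a component of the union of the selected sets that has boundary at most $q$. For the right choices, every hole is a satellite.

It remains to remove satellites of total boundary at most $q$ and largest total size, so that what is left has measure at most $p$. The satellite containing $\infty$ must be removed. If $\infty$ lies in no satellite, the guess is rejected.

For $\mathsf{size}$ and $\mathsf{nonedge}$, process the satellites by increasing $\mathsf{size}(X\cap\Omega)$. For each total boundary up to $q$, maintain a sorted list of the attainable total sizes, each with its largest total value of $t$. By (2), this information suffices. Processing a satellite amounts to merging lists. At most $q$ satellites are removed, so while $X$ is processed each list has length at most $\min\{q\cdot\mathsf{size}(X\cap\Omega)+1,\,M^q\}$. The satellites are disjoint, so these lengths sum to $O(M+q\min\{N,M^{q+1}\})$.

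For $\mathsf{nondeg}$, also guess $\delta=\delta(C)$. The least value of $\deg$ on $C$ lies between $\delta$ and $\delta+q$. It is either the least degree outside the satellites, or one of the $q+1$ smallest minimum degrees of satellites. So there are $O(q^2)$ guesses. Every satellite containing a vertex of degree below $\delta$ must be removed, and the guess is rejected if such a vertex lies in no satellite.

Give $\min\{q,\deg(u)-\delta\}$ *slots* to each vertex $u$ that lies outside the satellites and is adjacent to one. A removed satellite $X$ needs $n_X(u)$ slots of $u$. By (2), the remaining set has minimum degree at least $\delta$ exactly when these demands can be met by distinct slots. At most $q$ slots are needed in total.

Color the slots with $q$ colors by Proposition 14, and add the set of used colors to the state of the dynamic program. A satellite may take a set of unused colors if its demands can be met by slots with distinct colors from that set. This is a bipartite matching test. A final state is accepted if the remaining size is at most $p+1+\delta$. These changes multiply the time by $2^{O(q)}\log M$. ∎

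### 3.6 Assembling the partition

*Proof of Theorem 4.* Compute $G_0$ and the anchors of Lemma 3. Identify all anchors into a root and list the important sets with boundary at most $q$. By Lemma 3(a), they are clusters. Call a node *hard* if it lies in none of them. Every cluster containing a hard node contains an anchor. Otherwise its component containing that node would extend to a listed set.

*The local instances.* Put $k=5q+4$. Add to $G_0$ a new root joined by one edge to every anchor, and list the important sets with boundary at most $k$. Call the inclusionwise maximal ones *containers*. By Lemma 3(b), every connected cluster lies in a container. Every node lies in at most $4^k$ containers. If some node lies in none, the answer is no.

As in Lemma 7, a container meets at most $k$ blocks. Any other container that meets a container $R$ contains the outer end of an edge of $\Delta(R)$. So $R$ meets at most $k4^k+1$ containers. Let $\Omega_R$ be their union. Then:

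- $\Omega_R$ contains every connected cluster that meets $R$;
- $\Omega_R$ meets at most $\alpha=k(k4^k+1)$ blocks, and $d(\Omega_R)\le\alpha$;
- every node lies in $2^{O(q)}$ of the sets $\Omega_R$.

Fix $R$, and use the notation of Section 3.4 with $\Omega=\Omega_R$. Minimum-size clusters are connected. So for a node of $R$, a minimum-size local cluster in $H_0$ also has minimum size in $G$.

If $N>\alpha(3\ell+\sqrt W)$, the answer is no by Lemma 3(c). Otherwise $N\le6\alpha\ell$ or $N\le2\alpha\sqrt W$. With $\rho=W/N\ge1$, both cases give $W/\ell\le6\alpha^2\rho^2$. Hence Lemma 13 produces fewer than $K|U|$ edges, for some $K=2^{O(q^3)}\rho^2$ with $K\ge2$.

*Covering the hard nodes of $R$.* Let $U$ be the list of these nodes, in the preorder of a spanning tree of $G_0[R]$. A traversal of the tree uses each edge twice. So a cluster separates at most $2q$ consecutive pairs of $U$, or of any sublist of $U$.

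Choose $L=2^{O(q)}$ with $L\ge8q\alpha(\log_2L+1)$. Start with $H=H_0$ and repeat the following round until $U$ is empty.

1. Shrink $H$ by Lemma 13, applied to the nodes of $H$ that contain members of $U$.
2. Divide $U$ into $\min\{L,|U|\}$ intervals of nearly equal length, and take one *sample* from each.
3. For each sample $v$, shrink a copy of $H$ by Lemma 13 applied to $v$ alone. Then find a minimum-size cluster $C_v$ containing $v$ by Lemma 15. If there is none, the answer is no. Otherwise record $v$ and $\Delta(C_v)$.
4. Delete from $U$ every node contained in one of these clusters.

We claim that each round at least halves $U$. This is clear if $|U|\le L$. Otherwise, fix an anchor and consider the samples whose clusters contain it. By Lemma 2 and averaging, every nonempty set of such samples has a member whose cluster contains at least half of that set. So $\log_2L+1$ of the clusters contain all these samples.

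Every $C_v$ contains one of the at most $\alpha$ anchors in $\Omega$. Hence some $\alpha(\log_2L+1)$ of the clusters contain all samples. An interval that none of these clusters splits is deleted entirely. So at most $2q\alpha(\log_2L+1)\le L/4$ intervals retain a node. Each interval has at most $2|U|/L$ nodes, and the claim follows.

*Running time.* There are $O(\log2N)$ rounds. After step 1 of round $i\ge0$, the graph $H$ has at most $\min\{2^{O(q)}N,\,KN/2^i\}$ edges. These numbers sum to $2^{O(q)}N\log K$. The same bound therefore holds for all the work other than the calls to Lemma 15.

Each call to Lemma 15 is on a graph with fewer than $\min\{2^{O(q)}N,K\}$ edges. It takes time $2^{O(q)}\min\{N,K^{q+1}\}\log^{O(1)}K$. For every $y\ge2$,

$$\min\{N,y\}\log2N=O(N\log y),$$

as one sees by considering $y\le\sqrt N$ and $y>\sqrt N$ separately. So all rounds for $R$ together take time

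$$2^{O(q)}N\log^{O(1)}K\le2^{O(q)}N\sqrt\rho=2^{O(q)}\sqrt{NW}.$$

Over all containers, the values $N$ sum to $2^{O(q)}n$ and the values $W$ sum to $2^{O(q)}m$. By the Cauchy–Schwarz inequality, the total time is at most $2^{cq}\sqrt{nm}$ for a constant $c$. This is at most $2^{2cq}n+m$.

*Output.* For each $R$ we have recorded $2^{O(q)}\log2N$ clusters. Contract all edges of $H_0$ that leave none of them, so that $2^{O(q)}\log2N$ edges remain. Recover the clusters in this graph, make them disjoint by Lemma 1, and only then expand them. This takes time $2^{O(q)}N$.

Together with the anchor-free clusters listed at the start, the resulting clusters cover $G_0$. Each node lies in $2^{O(q)}$ of them. A last application of Lemma 1 gives the partition in time $2^{O(q)}n$. ∎

## 4 Parameterization by $p$

In this section the input graphs are simple, as they are for this parameter in [15]. We improve the exponent for $\mathsf{nonedge}$, and then prove lower bounds for both parameters.

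### 4.1 Algorithm

**Theorem 16.** *On simple graphs, $(\mathsf{nonedge},p,q)$-Partition can be solved in time $2^{O(\sqrt p)}n^{O(1)}$.*

*Proof.* By Lemma 1, it suffices to find a cluster containing a given vertex $v$ with $\deg(v)>q$. Let $C\cup\{v\}$ be an inclusionwise minimal one, where $v\notin C$, and guess $c=|C|$. Write $d'$ for boundary sizes in $G-v$. As in [15], minimality gives $d'(X)<n_X(v)\le|X|$ for every component $X$ of $G[C]$. Hence $d'(C)<c$.

We use a standard branching procedure in $G-v$. Given a nonempty connected set $A$, it lists the connected supersets of $A$ that have at most $x$ additional vertices and at most $y$ outside neighbors. It repeatedly takes an undecided neighbor of the current set and either adds it or excludes it. The time is $\binom{x+y}xn^{O(1)}$.

If $c\le4\sqrt p$, put $X_0=\emptyset$. Otherwise put $x=\lfloor4p/c\rfloor\le\sqrt p$. More than half of the vertices of $C$ have at most one neighbor outside $C\cup\{v\}$. At least half have at most $x$ non-neighbors in $C$. Guess a vertex $u$ with both properties, and guess its neighbor outside $C\cup\{v\}$ if it has one. This determines $A=N[u]\cap C$.

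Branching from $A$ with $y=c$ produces a list that includes the component $X_0$ of $G[C]$ containing $u$, and we guess $X_0$ from that list. The time is polynomial if $x=0$. If $x\ge1$, then $x\le c\le4p/x$, so

$$\binom{x+c}x\le\frac{(2c)^x}{x!}\le\frac{(8p)^x}{(x!)^2}\le\exp\bigl(2\sqrt{8p}\bigr).$$

In either case, $C\setminus X_0$ has at most $4\sqrt p$ vertices. Each of its components has fewer than $4\sqrt p$ neighbors in $G-v$. Branching from every single vertex gives $2^{O(\sqrt p)}n$ candidates for these components. Discard those that meet $X_0$.

For disjoint sets $X_0,X_1,\dots$ avoiding $v$, their union with $v$ has

- exactly $1+\sum_i|X_i|$ vertices,
- at least $\sum_i\bigl(e(X_i)+n_{X_i}(v)\bigr)$ edges, and
- boundary at most $\deg(v)+\sum_i\bigl(d'(X_i)-n_{X_i}(v)\bigr)$.

For the components of $G[C]$, both bounds are equalities. So it suffices to find disjoint candidates for which these three expressions certify a cluster. Color the vertices with $\lfloor4\sqrt p\rfloor+1$ colors by Proposition 14. A dynamic program over the set of used colors and the three sums finds a suitable family with pairwise disjoint color sets, if there is one. It succeeds for any coloring that is injective on $C\setminus X_0$. ∎

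### 4.2 Hardness results

As usual, an exponent $o(x)$ means $x/f(x)$ for a computable, nondecreasing, unbounded function $f$. We reduce from Clique with a parameter that is logarithmic in the input size. This way of excluding subexponential algorithms is known; see [19], and see [14] for other lower bounds of this kind.

**Theorem 17.** *Assume that FPT $\ne$ W[1]. Then, even on simple graphs, $(\mu,p,q)$-Partition cannot be solved*

- *in time $2^{o(q)}n^{O(1)}$ for any of the three measures,*
- *in time $2^{o(p)}n^{O(1)}$ for $\mathsf{size}$ or $\mathsf{nondeg}$, or*
- *in time $2^{o(\sqrt p)}n^{O(1)}$ for $\mathsf{nonedge}$.*

Let $(J,\kappa)$ be an instance of Clique with $\kappa\ge4$. By adding vertices and edges that lie in no triangle, we may assume that $J$ is connected, has minimum degree at least two, and has at least $|V(J)|+\kappa^2$ edges.

Replace each vertex of $J$ by a balanced tree of maximum degree at most three, with one leaf per incident edge. Every path in such a tree has at most $D=O(\log|V(J)|)$ vertices. Replace each edge of $J$ by a path with $\Lambda=\kappa^2D+7$ internal vertices between the corresponding leaves. The resulting graph $\Gamma$ is connected, and all its degrees are two or three. Put

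$$s=\binom\kappa2\Lambda+\kappa^2D,\qquad\xi=\binom\kappa2-\kappa.$$

**Lemma 18.** *If $J$ has a $\kappa$-clique, then some $X\subseteq V(\Gamma)$ has $|X|=s$ and $e(X)-|X|\ge\xi$. Conversely, if some $X$ has $|X|\le s+6$ and $e(X)-|X|\ge\xi$, then $J$ has a $\kappa$-clique.*

*Proof.* Take the paths of the clique edges and connect their ends inside the $\kappa$ trees. This uses at most $s$ vertices and gives $e(X)-|X|=\xi$. Adding neighbors one at a time until $|X|=s$ does not decrease this difference.

Conversely, let $X$ contain the complete paths, including their ends, of $y$ edges of $J$. Let these edges have $x$ distinct endpoints in $J$. The size bound gives $y\le\binom\kappa2$. Each tree that meets $X$ contributes at most $-1$ to $e(X)-|X|$. The edges and internal vertices of a path contribute $1$ if the path is complete, and at most $0$ otherwise. Hence $y-x\ge\xi$. This implies $x\le\kappa$ and $\binom x2-x\ge\xi$. Therefore $x=\kappa$ and $y=\binom\kappa2$. ∎

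*Proof of Theorem 17.* *The parameter $q$.* Add an apex to $\Gamma$, joined to each vertex $u$ by $7-\deg_\Gamma(u)$ parallel edges, and put $q=5s-2\xi\ge7$. For $X\subseteq V(\Gamma)$ we have $d(X)=7|X|-2e(X)$, which increases under inclusion. By Lemma 18, $J$ has a $\kappa$-clique if and only if some $X\subseteq V(\Gamma)$ has $|X|\ge s$ and $d(X)\le q$.

Replace every vertex, including the apex, by a clique on $w=q+8$ vertices. Attach the seven edges at each vertex of $\Gamma$ to distinct vertices of its clique, and leave one vertex of every clique without outside neighbors. The new graph is simple, and no cluster splits a clique.

A union of $y\ge1$ cliques has $\mathsf{size}$ equal to $yw$, has $\mathsf{nondeg}$ equal to $(y-1)w$, and has between $\binom y2w^2-7y$ and $\binom y2w^2$ nonedges. Put $z=|V(\Gamma)|+1-s$, and let $p$ be $zw$, $(z-1)w$ or $\binom z2w^2$, respectively. Then the union has measure at most $p$ exactly when $y\le z$.

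Every clique other than that of the apex is a cluster by itself. So a partition exists if and only if the apex clique lies in a cluster. This holds if and only if $J$ has a $\kappa$-clique.

*The parameter $p$.* Instead, add to $\Gamma$ a vertex $v$ adjacent to all vertices of degree three. Then $\deg(v)=2(|E(J)|-|V(J)|)\ge2\kappa^2$. For $X\subseteq V(\Gamma)$ we have

$$d(X\cup\{v\})=\deg(v)-2\bigl(e(X)-|X|\bigr).$$

Put $q=\deg(v)-2\xi\ge4$, so that every vertex of $\Gamma$ is a cluster by itself. Choose $p$ so that $\ell=s+1$. Every set $Z$ in this graph has $e(Z)\le5|Z|/2$, so by (1) a cluster has at most $s+7$ vertices. By Lemma 18, a partition exists if and only if $J$ has a $\kappa$-clique.

Both constructions take polynomial time. Let $x=q$ in the first and $x=\ell$ in the second, so that $x=O(\kappa^4\log|V(J)|)$. Any of the algorithms in the statement would run in time $2^{x/f(x)}n^{O(1)}$ for a suitable $f$. If $f(x)\ge\kappa^4$, this time is polynomial. Otherwise $x$ is bounded by a computable function of $\kappa$. In either case Clique would be solved in fixed-parameter time, contrary to FPT $\ne$ W[1]. ∎
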